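\documentclass[oneside]{amsart}
\usepackage{amssymb,mathtools,stmaryrd,enumitem,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}
\title[The Dirichlet problem for anisotropic degenerate equations]{Entropy solutions to the nonhomogeneous Dirichlet problem for anisotropic degenerate parabolic-hyperbolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

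\begin{abstract}
This paper solves the nonhomogeneous Dirichlet problem for degenerate parabolic-hyperbolic equations with a continuous flux and an arbitrary non-negative, locally integrable diffusion matrix. We prove existence, uniqueness, $L_1$-contraction and convergence of viscous approximations for all continuous boundary data, in a class of domains containing all $C^{1,1}$ domains, convex domains and Lipschitz polyhedra. No structural or non-degeneracy condition is imposed. The proof doubles the variables with oppositely shifted mollifiers above and below the boundary datum, and controls the remaining thin band of values by the curvature of the boundary.
\end{abstract}

\maketitle

\section{Introduction}

We study the Dirichlet problem
\begin{equation}\label{eq:main}
\begin{aligned}
\partial_tu+\nabla\cdot F(u)&=\nabla\cdot\big(a(u)\nabla u\big),&&(t,x)\in(0,T)\times D;\\
u(0,x)&=u_0(x),&&x\in D;\\
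u(t,x)&=g(t,x),&&(t,x)\in[0,T]\times\partial D,
\end{aligned}
\end{equation}
where $D\subset\R^d$ is a bounded domain and $a(r)$ is a symmetric non-negative matrix. Both the rank and the kernel of $a(r)$ may vary with $r$.

A basic example is the equation $\partial_tu+\nabla\cdot F(u)=\partial_{x_1}^2\Phi(u)$ with $\Phi$ non-decreasing, which describes convection with diffusion in a single direction. The main feature of \eqref{eq:main} is more visible in the example
\[
a(r)=e(r)\otimes e(r),\qquad e(r)=(\cos r,\sin r),
\]
on a disc, where every boundary point is characteristic for some values of $u$. In the linear theory \cite{OR73}, the part of the boundary on which data may be prescribed is known in advance. In \eqref{eq:main} it depends on the solution, so the meaning of the boundary condition is part of the problem.

For $a=0$, the problem was solved in \cite{BLN79} for regular data, in \cite{Ott96} for bounded data, and in \cite{AWC06} for continuous fluxes. For isotropic diffusion $\Delta\Phi(u)$, Carrillo \cite{Car99} treated homogeneous data, and nonhomogeneous data were studied in \cite{MPT02,MV03,Kob06}. For a general matrix $a$, the Cauchy problem was settled by Chen and Perthame \cite{CP03}; see also \cite{BK04}.

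Much less is known about the anisotropic Dirichlet problem. Li and Wang \cite{LW12} treated the case $g=0$. The results for nonhomogeneous data rely on additional structure. Kobayasi and Ohwa \cite{KO12} work on a rectangle. Frid and Li \cite{FL17} study a mixed problem on a product domain adapted to a block form of $a$, with a diffusion block comparable to a scalar one and with a non-degeneracy condition. The recent paper \cite{BB26} deals with a stationary quasi-isotropic equation. To our knowledge, the well-posedness of \eqref{eq:main} for a general matrix $a$ has remained open, even in a ball with smooth coefficients and smooth data.

Theorem \ref{thm:main} settles this problem. It requires only that $F$ be continuous, that $a$ be locally integrable, and that $D$ be a Lipschitz domain whose normal has bounded variation. The datum $g$ may be any continuous function, and in a $C^{1,1}$ or convex domain any bounded function which is continuous almost everywhere. In particular, the solution need not have finite energy. For an arbitrary Lipschitz domain, Theorem \ref{thm:lip} gives existence for every continuous $g$, and uniqueness for the data $g+c$ with at most countably many exceptional constants $c$.

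Our starting point is the boundary argument of Du, Liu and Wang \cite{DLW22} for non-negative solutions of stochastic diffusion equations with zero boundary values, which builds on \cite{Car99,BVW14}. They estimate $(u-\tilde u)^+$ instead of $|u-\tilde u|$. The entropy applied to $u$ vanishes at the boundary value, so its test function need not vanish on $\partial D$, while a shifted mollifier keeps the variable of $\tilde u$ inside $D$. No boundary integral appears, even from second order terms with matrix coefficients. We use this idea in a proof with two steps:
\begin{enumerate}
\item $L_1$-estimates: we compare two measure-valued solutions with ordered boundary data.
\item Approximation: we show that limits of non-degenerate problems are measure-valued solutions. By the first step they are functions, as in \cite{DiP85,Sze89}.
\end{enumerate}

The obstacle to the first step is that the argument above only reaches values of $u$ lying above $g$ on a whole piece of the boundary. Its mirror image reaches the values lying below. When $g$ is not constant, a band of values is left over. This band carries the diffusive flux through $\partial D$, which does not become small with the width of the band.

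We proceed as follows. First, we cut the entropy smoothly in the state variable and treat the upper and lower parts with opposite shifts. The cost of cutting is a finite measure \emph{inside} $D$, which disappears in a thin boundary layer. Second, we test the remaining band against a concave boundary layer. Since $a\ge0$, the singular part of its contribution has a favourable sign. The rest is bounded by the area and curvature of $\partial D$, multiplied by a factor that vanishes with the width of the band. Entropies chosen according to the local values of $g$, and the splitting at a level, were used for first order equations in \cite{AWC06}. Superharmonic boundary layers were used for isotropic equations in \cite{MPT02,AI07}. The three-part splitting and the estimate of the band are what allow a general matrix $a$ here.

Section \ref{sec:form} contains the definition of solution and the main results. The $L_1$-estimates are proved in Section \ref{sec:L1}, and the approximation is carried out in Section \ref{sec:app}. Section \ref{sec:ex} proves the main theorems and shows that the solution does not depend continuously on $g$ in $L_1$. Two lemmas on initial and boundary values are postponed to Section \ref{sec:aux}.

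We end with some notation. Set $D_T\coloneqq(0,T)\times D$ and $S\coloneqq[0,T]\times\partial D$. The lower and upper semicontinuous envelopes of a bounded function $g$ on $S$ are $g_*$ and $g^*$. We write $\nabla^2$ for the Hessian in space, $A:B\coloneqq\sum_{i,j}A_{ij}B_{ij}$, and
\[
\pr{f}_k(r)\coloneqq\int_k^rf(\xi)\dd\xi .
\]
For $\psi\in C^1(\R)$ and continuous $F$, the integral $\int_s^r\psi F'\dd\xi$ means $\psi F|_s^r-\int_s^r\psi'F\dd\xi$. We fix $0\le\rho\in C_c^\infty((-1,1))$ with integral one and put $\rho_\delta\coloneqq\delta^{-1}\rho(\cdot/\delta)$. Lebesgue measure is often omitted from integrals.

\section{Entropy formulation and main results}\label{sec:form}

\begin{assumption}\label{ass:coef}
$D$ is a bounded Lipschitz domain, $F\in C(\R;\R^d)$, and $a\in L_{1,\mathrm{loc}}(\R;\R^{d\times d})$ is symmetric and non-negative. Moreover, $u_0\in L_\infty(D)$, and $g:S\to\R$ is a bounded Borel function.
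\end{assumption}

We put $\sigma\coloneqq a^{1/2}\in L_{2,\mathrm{loc}}$ and denote the problem \eqref{eq:main} by $\Pi(F,a,u_0,g)$.

Fix a finite covering of $\partial D$ by \emph{charts}. In suitable orthonormal coordinates $x=(x',x_d)$, a chart is an open cylinder $V=V'\times(-R,R)$ with
\[
D\cap V=\{x\in V:x_d>h(x')\},
\]
where $h:V'\to(-R/2,R/2)$ has Lipschitz constant at most $L$. In a chart we write
\[
\ell(x)\coloneqq x_d-h(x'),\qquad\nn\coloneqq\nabla\ell,\qquad\bar g(t,x)\coloneqq g(t,x',h(x')).
\]

\begin{assumption}\label{ass:bdry}
In each chart there is a finite non-negative measure $\lambda$ on $V'$ such that $\nabla^2h\ge-\lambda I$ in the sense of distributions. The function $g$ is continuous at $\mu$-almost every point, where $\mu$ is the image of $\mathrm{d}t\otimes(\mathrm{d}x'+\lambda)$ under $(t,x')\mapsto(t,x',h(x'))$.
\end{assumption}

The condition on $h$ holds whenever $\nabla h$ has bounded variation, for instance in a Lipschitz polyhedron. If $D$ is $C^{1,1}$ or convex, we can take $\lambda=C\,\mathrm{d}x'$, and $g$ need only be continuous almost everywhere for the surface measure on $S$. If $d=1$, then $V'$ is a point and $\mu=\mathrm{d}t$.

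Let $\psi\in C(\R)$, $k\in\R$ and $\phi\in C_c^\infty([0,T)\times\R^d)$. We call $(\psi,k,\phi)$ \emph{admissible} for $g$ if either $\supp\phi\cap S=\emptyset$, or there is an open interval $J\ni k$ such that
\begin{equation}\label{eq:adm}
\psi=0\ \text{ on }J,\qquad[g_*(P),g^*(P)]\subset J\ \text{ for all }P\in\supp\phi\cap S .
\end{equation}

\begin{defn}\label{def:sol}
A function $u\in L_\infty(D_T)$ is an entropy solution of $\Pi(F,a,u_0,g)$ if there is a measurable $G:D_T\to\R^d$ such that
\begin{enumerate}[label=(\roman*)]
\item for every admissible $(\eta,k,\phi)$ with $\eta\in C^2(\R)$ convex and $\phi\ge0$,
\begin{equation}\label{eq:ent}
\begin{aligned}
\int_{D_T}\eta''(u)|G|^2\phi\le{}&\int_{D_T}\Big(\eta(u)\partial_t\phi+\pr{\eta'F'}_k(u)\cdot\nabla\phi+\pr{\eta'a}_k(u):\nabla^2\phi\Big)\\
&+\int_D\eta(u_0)\phi(0);
\end{aligned}
\end{equation}
\item for every admissible $(\psi,k,\phi)$,
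\begin{equation}\label{eq:chain}
\int_{D_T}\psi(u)G\phi=-\int_{D_T}\pr{\psi\sigma}_k(u)\nabla\phi .
\end{equation}
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:def}
Taking $\eta''=\psi^2$, $\eta(k)=\eta'(k)=0$ and the test function $\phi^2$ in (i) gives $\psi(u)G\phi\in L_2(D_T)$, so (ii) makes sense. For test functions vanishing near $S$ the choice of $k$ is irrelevant. In that case $G=\nabla\cdot\pr{\sigma}_0(u)$, and (i), (ii) are the entropy inequality and the chain rule of \cite{CP03}. The boundary condition consists in requiring both up to $S$ for functions that vanish near the local values of $g$. The definition is invariant under orthogonal changes of coordinates.
\end{rem}

We write $g_n\leadsto g$ if the functions $g_n$ are uniformly bounded and
\[
g_*(P)\le\liminf_{n\to\infty}g_n(P_n)\le\limsup_{n\to\infty}g_n(P_n)\le g^*(P)\quad\text{whenever }P_n\to P\text{ in }S .
\]
This holds, for example, if $g_n\to g$ uniformly. Our main result is the following.

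\begin{thm}\label{thm:main}
Let Assumptions \ref{ass:coef} and \ref{ass:bdry} hold. Then
\begin{enumerate}[label=(\roman*)]
\item $\Pi(F,a,u_0,g)$ has a unique entropy solution $u$;
\item if $\tilde u$ is the entropy solution for data $(\tilde u_0,\tilde g)$ satisfying the same assumptions, and $g\le\tilde g$, then
\[
\esssup_{t\in[0,T]}\|(u(t)-\tilde u(t))^+\|_{L_1(D)}\le\|(u_0-\tilde u_0)^+\|_{L_1(D)};
\]
\item if $u_n$ are entropy solutions of problems $\Pi(F_n,a_n,u_{0,n},g_n)$ satisfying Assumption \ref{ass:coef}, and
\begin{equation}\label{eq:conv}
\begin{gathered}
F_n\to F\text{ locally uniformly},\qquad a_n\to a\text{ in }L_{1,\mathrm{loc}},\qquad g_n\leadsto g,\\
u_{0,n}\to u_0\text{ in }L_1(D),\qquad\sup_n\|u_{0,n}\|_{L_\infty(D)}<\infty,
\end{gathered}
\end{equation}
then $u_n\to u$ in $L_1(D_T)$;
\item for every chart $V$ and every compact set $E\subset(0,T)\times V$,
\[
\lim_{\eps\to0^+}\frac1\eps\int_{E\cap\{0<\ell<\eps\}}\big|\nn\cdot\pr{a}_{\bar g}(u)\,\nn\big|=0 .
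\]
\end{enumerate}
\end{thm}

Classical solutions are entropy solutions (see the proof of Proposition \ref{prop:visc}). Thus (iii) shows that $u$ is the vanishing viscosity limit, for any choice of the viscosity matrix. It therefore agrees with any other notion of solution obtained as a limit of such approximations. Assertion (iv) says that the datum is attained up to intervals of values on which the diffusion in the normal direction vanishes.

Without the curvature condition we prove the following weaker statement.

\begin{thm}\label{thm:lip}
Let Assumption \ref{ass:coef} hold and let $g$ be continuous. Then $\Pi(F,a,u_0,g)$ has a maximal and a minimal entropy solution. For all but countably many $c\in\R$, the entropy solution of $\Pi(F,a,u_0,g+c)$ is unique.
\end{thm}

We do not know whether exceptional values of $c$ occur. We finish this section with a maximum principle.

\begin{prop}\label{prop:max}
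Under Assumption \ref{ass:coef}, every entropy solution satisfies $|u|\le\|u_0\|_{L_\infty(D)}\vee\sup_S|g|$ almost everywhere.
\end{prop}

\begin{proof}
Let $M$ exceed the right-hand side, and let $\eta\ge0$ be a convex $C^2$ function with zero set $[-M,M]$. Then $(\eta,0,\phi)$ is admissible for every $\phi$. If $\phi=\varphi(t)$ near $\overline D$, with $\varphi\ge0$ non-increasing, \eqref{eq:ent} gives $\int_{D_T}\eta(u)|\varphi'|\le0$. Hence $\eta(u)=0$.
\end{proof}

\section{Generalized solutions and $L_1$-estimates}\label{sec:L1}

Since no non-degeneracy is assumed, approximate solutions are at first known to converge only weakly. We therefore prove the $L_1$-estimates for Young measures.

Let us explain the argument before giving the details. The aim is to extend the inequality satisfied by $(u-\tilde u)^+$ inside $D_T$ to test functions that do not vanish on $S$. Near $P\in S$ we write
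\[
(u-\tilde u)^+=\mathbf 1_{u>\tilde u}\int_{\tilde u}^u\big(\theta_+(\xi)+\theta_0(\xi)+\theta_-(\xi)\big)\dd\xi ,
\]
where $\theta_+$ is supported above $g(P)$, $\theta_-$ below $g(P)$, and $\theta_0$ in a short interval around $g(P)$. For the part $\theta_+$, we use the inequalities of $u$ up to the boundary and move $\tilde u$ inwards. For $\theta_-$ the roles are exchanged. This is Lemma \ref{lem:double}. The part $\theta_0$ is estimated directly in Lemma \ref{lem:band}. Assumption \ref{ass:coef} is in force throughout.

\subsection*{Construction of the mollifier and the boundary layer}
Fix a chart $V$. Choose $0\le\varrho\in C_c^\infty(\R^{1+d})$ with integral one and support in $\{(t,z):z_d>L|z'|\}$, and put $\varrho_\eps\coloneqq\eps^{-1-d}\varrho(\cdot/\eps)$. If $\varrho_\eps(\tau-t,y-x)\neq0$ and $x,y\in V$, then $\ell(y)\ge\ell(x)+c\eps$ with a fixed $c>0$. Hence, for compact $E\subset(0,T)\times V$ and small $\eps$,
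\begin{equation}\label{eq:shift}
(E\cap\overline{D_T})+\supp\varrho_\eps\ \text{ is a compact subset of }D_T .
\end{equation}

Next, let $h_\eps$ be a mollification of $h$ at scale $\eps/(2L+2)$, defined on a given compact subset of $V'$ for small $\eps$. Put $\ell_\eps\coloneqq x_d-h_\eps(x')$ and $\nn_\eps\coloneqq\nabla\ell_\eps$. Then
\begin{equation}\label{eq:ell}
|\ell_\eps-\ell|\le\eps/2,\qquad|\nn_\eps|\le1+L,\qquad\nn_\eps\to\nn\ \text{ in }L_{1,\mathrm{loc}}(V').
\end{equation}
Under Assumption \ref{ass:bdry} we also have
\begin{equation}\label{eq:curv}
\nabla^2\ell_\eps\le\lambda_\eps(x')I,
\end{equation}
where $\lambda_\eps$ is the same mollification of $\lambda$. For $0<4\eps<\delta$, choose a smooth function $\gamma$ with
\[
\gamma=0\text{ on }(-\infty,\eps],\quad\gamma=1\text{ on }[\delta,\infty),\quad0\le\gamma'\le\frac C\delta,\quad\gamma''\le\frac{C}{\eps\delta}\mathbf 1_{[\eps,2\eps]},
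\]
and define $\omega=\omega_{\eps,\delta}\coloneqq\gamma(\ell_\eps)$. Thus $\omega=0$ where $\ell\le\eps/2$, and $\omega=1$ where $\ell\ge2\delta$.

\subsection{Generalized solutions}

\begin{defn}\label{def:gen}
A generalized solution of $\Pi(F,a,u_0,g)$ is a measurable family $\nu=(\nu_{t,x})_{(t,x)\in D_T}$ of probability measures on a fixed compact interval, together with a Borel function $G:D_T\times\R\to\R^d$, for which Definition \ref{def:sol} (i) and (ii) hold in the following sense. In each integral over $D_T$, the pair $(u,G)$ is replaced by $(r,G(t,x,r))$, and the integrand is averaged with respect to $\nu_{t,x}(\mathrm{d}r)$.
\end{defn}

Entropy solutions are exactly the generalized solutions of the form $\nu=\delta_u$, and the integrability statement in Remark \ref{rem:def} carries over.

In the rest of this section, $(\nu,G)$ and $(\tilde\nu,\tilde G)$ are generalized solutions of $\Pi(F,a,u_0,g)$ and $\Pi(F,a,\tilde u_0,\tilde g)$, both supported in $[-M,M]$. Brackets $\langle\cdot\rangle$ denote the average with respect to $\nu_{t,x}(\mathrm{d}r)\tilde\nu_{t,x}(\mathrm{d}s)$. Put
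\[
[f](r,s)\coloneqq\mathbf 1_{r>s}\int_s^rf(\xi)\dd\xi .
\]
For smooth $\theta:\R\to[0,1]$ and $\zeta\in C_c^\infty((0,T)\times\R^d)$, define
\[
K_\theta(\zeta)\coloneqq\int_{D_T}\Big(\langle[\theta]\rangle\,\partial_t\zeta+\langle[\theta F']\rangle\cdot\nabla\zeta+\langle[\theta a]\rangle:\nabla^2\zeta\Big).
\]
This expression is additive in $\theta$. The three functions of $(r,s)$ in it are continuous, $[1]=(r-s)^+$, and $0\le[\theta a]\le[a]$ as matrices.

\subsection{$L_1$-estimates}

\begin{lem}\label{lem:double}
We have $K_1(\zeta)\ge0$ for all $0\le\zeta\in C_c^\infty(D_T)$.

Moreover, let $V$ be a chart and $O\subset(0,T)\times V$ an open set. Suppose that on $O\cap S$ the functions $g$ and $\tilde g$ take values in compact intervals $\mathcal I$ and $\tilde{\mathcal I}$, both disjoint from $[\alpha,\beta]$. Let $\supp\theta'\subset[\alpha,\beta]$, and assume either
\begin{enumerate}[label=(\alph*)]
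\item $\theta'\ge0$, $\theta(\alpha)=0$ and $\mathcal I\subset(-\infty,\alpha)$; or
\item $\theta'\le0$, $\theta(\beta)=0$ and $\tilde{\mathcal I}\subset(\beta,\infty)$.
\end{enumerate}
Then there is a non-negative Radon measure $m$ on $O$ such that
\begin{equation}\label{eq:onesided}
K_\theta(\zeta)\ge-\int_{O\cap D_T}\zeta\dd m\qquad\text{for all }0\le\zeta\in C_c^\infty(O).
\end{equation}
\end{lem}

\begin{rem}
The measure $m$ may charge $S$. It is essential that this part does not enter \eqref{eq:onesided}, and this is a consequence of the shift \eqref{eq:shift}.
\end{rem}

\begin{proof}
We begin with case (a).

\emph{Step 1: the entropies.} Choose a convex $\Theta\in C^2(\R)$ which vanishes near $\tilde{\mathcal I}$ and satisfies $\Theta''\ge\max\theta'$ near $[\alpha,\beta]$. Fix $\tilde k\in\tilde{\mathcal I}$. The triple $(\Theta,\tilde k,\zeta)$ is admissible for $\tilde g$ whenever $\zeta\in C_c^\infty(O)$. By \eqref{eq:ent}, the distribution
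\[
\zeta\mapsto\int_{D_T}\Big\langle\Theta(s)\partial_t\zeta+\pr{\Theta'F'}_{\tilde k}(s)\cdot\nabla\zeta+\pr{\Theta'a}_{\tilde k}(s):\nabla^2\zeta\Big\rangle
\]
is non-negative on $O$. It is therefore a Radon measure, which we call $m$. Define
\[
e(r,s)\coloneqq\theta(r)\rho_\delta(r-s),\qquad H(r,s)\coloneqq\int_{-\infty}^r\int_s^\infty e(\xi,\xi')\dd\xi'\dd\xi .
\]
Then $H=0$ if $r\le\alpha$ or $r\le s-\delta$. For small $\delta$,
\begin{equation}\label{eq:convex}
\begin{aligned}
\partial_r^2H&=e(r,s)+\theta'(r)\int_s^\infty\rho_\delta(r-\xi')\dd\xi'\ \ge\ e(r,s),\\
\partial_s^2H&=e(r,s)-\int_{-\infty}^r\theta'(\xi)\rho_\delta(\xi-s)\dd\xi\ \ge\ e(r,s)-\Theta''(s).
\end{aligned}
\end{equation}
For $f\in\{1,F',a\}$, the corresponding fluxes are
\begin{align*}
X_f(r,s)&\coloneqq\int_{-\infty}^r\partial_rH(\xi,s)f(\xi)\dd\xi=\int_\R\rho_\delta(z)\,[\theta f](r,s+z)\dd z,\\
Y_f(r,s)&\coloneqq-\int_s^\infty\partial_sH(r,\xi)f(\xi)\dd\xi=\int_\R\rho_\delta(z)\,[\theta(\cdot+z)f](r-z,s)\dd z .
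\end{align*}
These identities follow from Fubini's theorem, after a uniform approximation of $F$ by smooth functions when $f=F'$. In particular $X_1=Y_1=H$, and both $X_f$ and $Y_f$ converge to $[\theta f]$ uniformly on $[-M,M]^2$ as $\delta\to0^+$.

\emph{Step 2: doubling the variables.} Fix $0\le\zeta\in C_c^\infty(O)$ and a small $\eps$, and put
\[
\phi(t,x,\tau,y)\coloneqq\zeta(t,x)\varrho_\eps(\tau-t,y-x),\qquad\zeta_\eps(\tau,y)\coloneqq\int_{D_T}\phi\dd x\dd t .
\]
By \eqref{eq:shift}, $\zeta_\eps\in C_c^\infty(O\cap D_T)$. Below, $\iint$ denotes integration over $(D_T\times\R)^2$ with respect to $\nu_{t,x}(\mathrm{d}r)\dd x\dd t\;\tilde\nu_{\tau,y}(\mathrm{d}s)\dd y\dd\tau$, and $G=G(t,x,r)$, $\tilde G=\tilde G(\tau,y,s)$.

For fixed $(\tau,y,s)$ and $k<\alpha\wedge(-M-1)$, the triple $(H(\cdot,s),k,\phi(\cdot,\cdot,\tau,y))$ is admissible for $g$, with $J=(-\infty,\alpha)$. For fixed $(t,x,r)$ with $(t,x)\in D_T$, we have $\phi(t,x,\cdot,\cdot)\in C_c^\infty(D_T)$, so the convex entropy $H(r,\cdot)+\Theta$ can be used for $\tilde\nu$. We integrate each entropy inequality over the frozen variables and add the results. By \eqref{eq:convex},
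\begin{equation}\label{eq:sum}
\begin{aligned}
\iint e\,(|G|^2+|\tilde G|^2)\phi\le{}&\iint\Big(H(\partial_t+\partial_\tau)\phi+X_{F'}\cdot\nabla_x\phi+Y_{F'}\cdot\nabla_y\phi\Big)\\
&+\iint\Big(X_a:\nabla_x^2\phi+Y_a:\nabla_y^2\phi\Big)+\int\zeta_\eps\dd m .
\end{aligned}
\end{equation}

\emph{Step 3: the mixed derivatives.} The left-hand side of \eqref{eq:sum} is finite and is at least $2\iint e\,G\cdot\tilde G\,\phi$. Apply \eqref{eq:chain} to $\tilde\nu$, with $\psi=e(r,\cdot)$ and a base point larger than $M+1$. This gives
\[
\iint e\,G\cdot\tilde G\,\phi=\sum_{i,j}\iint G_i\,\psi_{ij}(r,s)\,\partial_{y_j}\phi,\qquad\psi_{ij}(r,s)\coloneqq\int_s^\infty e(r,\xi')\sigma_{ij}(\xi')\dd\xi' .
\]
The function $\psi_{ij}(\cdot,s)$ is continuous and vanishes on $(-\infty,\alpha)$. Also $|\psi_{ij}|\le C_\delta\,\theta(r)$ on $[-M,M]^2$, so the last integral converges absolutely by Remark \ref{rem:def}. We may therefore apply \eqref{eq:chain} to $\nu$, up to the boundary, with the test function $\partial_{y_j}\phi$. We obtain
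\[
\iint e\,G\cdot\tilde G\,\phi=-\sum_{l,j}\iint Z_{lj}\,\partial_{x_l}\partial_{y_j}\phi,\qquad
Z(r,s)\coloneqq\int_{-\infty}^r\theta\,\sigma\,\big(\rho_\delta*(\sigma\mathbf 1_{(s,\infty)})\big)\dd\xi .
\]
Since $\sigma\in L_{2,\mathrm{loc}}$, the matrix $Z$ is bounded on $[-M,M]^2$ uniformly in $\delta$, and converges pointwise to $[\theta a]$.

\emph{Step 4: passage to the limit.} Insert this into \eqref{eq:sum} and let $\delta\to0^+$. The derivatives of $\phi$ now occur only through $\partial_t+\partial_\tau$ and $\nabla_x+\nabla_y$, which annihilate $\varrho_\eps(\tau-t,y-x)$. Hence
\[
0\le\iint\Big([\theta]\,\partial_t\zeta+[\theta F']\cdot\nabla\zeta+[\theta a]:\nabla^2\zeta\Big)\varrho_\eps(\tau-t,y-x)+\int\zeta_\eps\dd m .
\]
As $\eps\to0^+$, the first term tends to $K_\theta(\zeta)$. Indeed, for a product $f_1(r)f_2(s)$ this is the continuity of translations in $L_1$, and sums of such products are dense in $C([-M,M]^2)$. The functions $\zeta_\eps$ are uniformly bounded, are supported in a fixed compact subset of $O$, and converge at every point to $\zeta\mathbf 1_{D_T}$. Dominated convergence yields \eqref{eq:onesided}.

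The first assertion of the lemma follows from the same computation with $\theta=1$ and $\Theta=0$. In that case all test functions have compact support in $D_T$, so no condition on the entropies is needed.

Finally, reflect both solutions by $r\mapsto-r$. The reflections are generalized solutions for the coefficients $-F(-r)$ and $a(-r)$, with data of the opposite sign. If we also exchange the two solutions and replace $\theta$ by $\theta(-\,\cdot)$, then $K_\theta$ is unchanged and case (b) becomes case (a).
\end{proof}

To estimate the remaining band, set
\[
\|\theta\|_*\coloneqq\sup_{|r|,|s|\le M}\big(|[\theta F'](r,s)|+|[\theta a](r,s)|\big).
\]

\begin{lem}\label{lem:band}
Let Assumption \ref{ass:bdry} hold for $g$ and $\tilde g$, and let $g\le\tilde g$. For every chart $V$, every smooth $\theta:\R\to[0,1]$ and every $0\le\zeta\in C_c^\infty((0,T)\times V)$,
\[
\liminf_{\delta\to0^+}\,\liminf_{\eps\to0^+}K_\theta\big(\zeta(1-\omega_{\eps,\delta})\big)\ge-C_0\|\theta\|_*\int\zeta\dd\mu,
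\]
where $C_0$ depends only on $d$ and $L$.
\end{lem}

\begin{proof}
Write $A\coloneqq\langle[\theta a]\rangle$, $q\coloneqq\langle[\theta F']\rangle$ and $E_\eps\coloneqq\supp\zeta\cap\{0<\ell<\eps\}$. The function $r\mapsto\nn\cdot\pr{a}_0(r)\nn$ is non-decreasing and $g\le\tilde g$, so
\[
0\le\nn\cdot[\theta a](r,s)\,\nn\le\big|\nn\cdot\pr{a}_{\bar g}(r)\nn\big|+\big|\nn\cdot\pr{a}_{\bar{\tilde g}}(s)\nn\big| .
\]
Lemma \ref{lem:trace} therefore gives
\begin{equation}\label{eq:nAn}
\lim_{\eps\to0^+}\frac1\eps\int_{E_\eps}\nn\cdot A\nn=0 .
\end{equation}

We have $\nabla\omega=\gamma'\nn_\eps$ and, by \eqref{eq:curv}, $\nabla^2\omega\le\gamma''\nn_\eps\otimes\nn_\eps+\gamma'\lambda_\eps I$. The terms of $K_\theta(\zeta(1-\omega))$ in which no derivative falls on $\omega$ are $O(\delta)$. Since $A\ge0$, it follows that
\[
K_\theta(\zeta(1-\omega))\ge-C\delta-I_1-I_2-I_3,
\]
where
\begin{gather*}
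I_1\coloneqq\int_{D_T}\zeta\,\gamma'(\ell_\eps)\big(|q||\nn_\eps|+\lambda_\eps\operatorname{tr}A\big),\\
I_2\coloneqq\frac{C}{\eps\delta}\int_{E_{3\eps}}\nn_\eps\cdot A\nn_\eps,\qquad
I_3\coloneqq\frac C\delta\int_{E_{2\delta}}|A\nn_\eps| .
\end{gather*}
Here $I_2$ bounds the contribution of the positive part of $\gamma''$, and $I_3$ bounds that of $2\nabla\zeta\cdot A\nabla\omega$. The constant $C$ may depend on $\zeta$ and $\theta$, but not on $\eps$ or $\delta$.

On the support of $\gamma'(\ell_\eps)$ we have $\zeta(t,x)=\zeta(t,x',h(x'))+O(\delta)$. Moreover, $\int\gamma'(\ell_\eps)\dd x_d=1$ and $\lambda_\eps\to\lambda$ weakly. Thus
\[
\limsup_{\eps\to0^+}I_1\le C_0\|\theta\|_*\int\zeta\dd\mu+C\delta .
\]
The fields $\nn_\eps$ and $\nn$ depend only on $x'$. By \eqref{eq:ell}, replacing $\nn_\eps$ by $\nn$ in $I_2$ and $I_3$ causes an error that vanishes as $\eps\to0^+$ for fixed $\delta$. Hence $I_2\to0$ by \eqref{eq:nAn}. Finally, $|A\nn|^2\le|A|\,\nn\cdot A\nn$, so
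\[
\limsup_{\eps\to0^+}I_3\le C\Big(\frac1\delta\int_{E_{2\delta}}\nn\cdot A\nn\Big)^{1/2},
\]
which tends to zero with $\delta$, again by \eqref{eq:nAn}.
\end{proof}

\begin{thm}[$L_1$-estimates]\label{thm:L1}
Suppose that either
\begin{enumerate}[label=(\roman*)]
\item Assumption \ref{ass:bdry} holds for $g$ and $\tilde g$, and $g\le\tilde g$; or
\item $g$ and $\tilde g$ are continuous, and $g<\tilde g$ on $S$.
\end{enumerate}
Then
\begin{equation}\label{eq:L1}
\esssup_{t\in[0,T]}\int_D\langle(r-s)^+\rangle\dd x\le\int_D(u_0-\tilde u_0)^+\dd x .
\end{equation}
\end{thm}

\begin{proof}
Fix a chart $V$. We claim that the distribution $K_1$ is non-negative on $(0,T)\times V$. If $0\le\zeta\in C_c^\infty((0,T)\times V)$, then $\zeta\omega\in C_c^\infty(D_T)$, and the first assertion of Lemma \ref{lem:double} gives
\begin{equation}\label{eq:layer}
K_1(\zeta)\ge K_1\big(\zeta(1-\omega)\big).
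\end{equation}
Whenever $\theta$ and $O$ are as in case (a) or (b) of that lemma and $\supp\zeta\subset O$, we also have
\begin{equation}\label{eq:outer}
K_\theta\big(\zeta(1-\omega)\big)\ge-\|\zeta\|_{L_\infty}\,m\big(\supp\zeta\cap\{0<\ell<2\delta\}\big).
\end{equation}
The right-hand side does not depend on $\eps$, and tends to zero with $\delta$ because the sets decrease to the empty set.

Consider case (i). By \eqref{eq:layer} and Lemma \ref{lem:band} with $\theta=1$, the distribution $K_1+C_0\|1\|_*\,\mu$ is non-negative. So $K_1$ is a signed Radon measure on $(0,T)\times V$, and its negative part $K_1^-$ is absolutely continuous with respect to $\mu$.

Fix $\kappa>0$. Let $P\in S\cap((0,T)\times V)$ be a continuity point of both $g$ and $\tilde g$, and put $k\coloneqq g(P)\le\tilde g(P)$. For $w>0$, choose non-degenerate intervals
\[
[\alpha_-,\beta_-]\subset(k-w,k),\qquad[\alpha_+,\beta_+]\subset(k,k+w)\setminus\{\tilde g(P)\}.
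\]
Let $\theta_+$ increase smoothly from $0$ to $1$ on $[\alpha_+,\beta_+]$, and let $\theta_-$ decrease smoothly from $1$ to $0$ on $[\alpha_-,\beta_-]$, both being locally constant elsewhere. The function $\theta_0\coloneqq1-\theta_+-\theta_-$ takes values in $[0,1]$, is supported in $(k-w,k+w)$, and has total variation $2$. Hence
\[
\|\theta_0\|_*\le4\sup_{|\xi-k|\le w}|F(\xi)-F(k)|+\int_{k-w}^{k+w}|a|\dd\xi\le\kappa
\]
if $w$ is small. On a sufficiently small neighbourhood $O_P$ of $P$, case (a) of Lemma \ref{lem:double} applies to $\theta_+$ and case (b) to $\theta_-$. Write $K_1=K_{\theta_+}+K_{\theta_-}+K_{\theta_0}$ on the right-hand side of \eqref{eq:layer}. Using \eqref{eq:outer} for the first two terms and Lemma \ref{lem:band} for the third, we find
\[
K_1(\zeta)\ge-C_0\kappa\int\zeta\dd\mu\qquad\text{for all }0\le\zeta\in C_c^\infty(O_P).
\]
Thus $K_1^-\le C_0\kappa\mu$ on the union of the open sets $O_P$. The complement of this union is $\mu$-null by Assumption \ref{ass:bdry}, and hence $K_1^-$-null. Since $\kappa$ is arbitrary, $K_1^-=0$.

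In case (ii), let $P$ be any point of $S\cap((0,T)\times V)$. Let $\theta_+$ increase from $0$ to $1$ on a compact subinterval of $(g(P),\tilde g(P))$, and put $\theta_-\coloneqq1-\theta_+$. No band remains, and \eqref{eq:layer} and \eqref{eq:outer} give $K_1\ge0$ near $P$. Since $K_1\ge0$ away from $S$, the claim follows in this case too.

Now take a smooth partition of unity near $\overline D$, subordinate to $D$ and the charts. Multiply its elements by $0\le\varphi\in C_c^\infty((0,T))$, apply $K_1$ and add. We get
\[
\int_0^T\varphi'(t)\int_D\langle(r-s)^+\rangle\dd x\dd t\ge0 .
\]
So the inner integral agrees almost everywhere with a non-increasing function of $t$. By Lemma \ref{lem:init}, its limit at $t=0$ is the right-hand side of \eqref{eq:L1}.
\end{proof}

\section{Approximation}\label{sec:app}

In this section only Assumption \ref{ass:coef} is used.

\begin{prop}\label{prop:visc}
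There are problems $\Pi(F_n,a_n,u_{0,n},g_n)$ which satisfy \eqref{eq:conv} and have entropy solutions.
\end{prop}

\begin{proof}
Take $F_n\coloneqq\rho_{1/n}*F$ and $a_n\coloneqq\rho_{1/n}*a+n^{-1}I$. Let $\{\chi_j\}$ be a finite smooth partition of unity near $S$, subordinate to balls of radius $1/n$ centred at points $P_j\in S$, and put $g_n\coloneqq\sum_jg(P_j)\chi_j$. Then $g_n\leadsto g$. Choose uniformly bounded $w_n\in C_c^\infty(D)$ such that $u_{0,n}\coloneqq g_n(0,\cdot)+w_n\to u_0$ in $L_1(D)$.

We use the following classical fact \cite[Chapter V]{LSU68}. If $F_n$ and $a_n$ are smooth, $a_n\ge cI$ with $c>0$, the domain is bounded and Lipschitz, and the data on the parabolic boundary are the restriction of a smooth function, then the problem has a solution $u_n\in C(\overline{D_T})$ which is smooth in $D_T$.

Put $G_n\coloneqq a_n^{1/2}(u_n)\nabla u_n$. If a triple is admissible for $g_n$, then by continuity $u_n$ takes values in the interval $J$ of \eqref{eq:adm} near $\supp\phi\cap S$. All the integrands in \eqref{eq:ent} and \eqref{eq:chain} therefore vanish near $S$. Multiply the equation by $\eta'(u_n)\phi$, integrate by parts over $(\tau,T)\times D$, and let $\tau\to0^+$. This gives \eqref{eq:ent} with equality. Identity \eqref{eq:chain} is an integration by parts in $x$.
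\end{proof}

\begin{prop}\label{prop:limit}
Let $u_n$ be entropy solutions of problems $\Pi(F_n,a_n,u_{0,n},g_n)$ satisfying \eqref{eq:conv}. Then a subsequence generates a Young measure $\nu$ which is a generalized solution of $\Pi(F,a,u_0,g)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:max}, the $u_n$ are uniformly bounded. Along a subsequence, $f(u_n)$ converges weakly-$*$ in $L_\infty(D_T)$ to $\langle f\rangle\coloneqq\int f\dd\nu_{t,x}$ for every $f\in C(\R)$.

The operator norm inequality $|a_n^{1/2}-a^{1/2}|^2\le|a_n-a|$ shows that $\sigma_n\coloneqq a_n^{1/2}\to\sigma$ in $L_{2,\mathrm{loc}}$. Hence $\pr{\eta'F_n'}_k$, $\pr{\eta'a_n}_k$ and $\pr{\psi\sigma_n}_k$ converge locally uniformly. Since $g_n\leadsto g$ and $\supp\phi\cap S$ is compact, a triple admissible for $g$ is admissible for $g_n$ when $n$ is large. So the right-hand sides of \eqref{eq:ent} and \eqref{eq:chain} converge to the corresponding expressions for $\nu$. As in Remark \ref{rem:def}, it follows that
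\begin{equation}\label{eq:L2}
\limsup_{n\to\infty}\int_{D_T}|\psi(u_n)G_n\phi|^2<\infty\qquad\text{for every admissible }(\psi,k,\phi).
\end{equation}

In particular, $G_n$ is bounded in $L_{2,\mathrm{loc}}(D_T)$. Along a further subsequence,
\[
\Lambda(\Psi)\coloneqq\lim_{n\to\infty}\int_{D_T}\Psi(t,x,u_n)\cdot G_n
\]
exists for all $\Psi\in C_c(D_T\times\R;\R^d)$. If $\Psi$ is supported in $E\times\R$ with $E\subset D_T$ compact, the Cauchy--Schwarz inequality gives $|\Lambda(\Psi)|^2\le C_E\int_{D_T}\langle|\Psi|^2\rangle$. By the Riesz representation theorem, $\Lambda(\Psi)=\int_{D_T}\langle\Psi\cdot G\rangle$ for a Borel function $G$ which is locally square integrable with respect to $\nu_{t,x}(\mathrm{d}r)\dd x\dd t$.

For convex $\eta$ and $\phi\ge0$, the inequality $|G_n|^2\ge2\Psi\cdot G_n-|\Psi|^2$ yields
\[
\liminf_{n\to\infty}\int_{D_T}\eta''(u_n)|G_n|^2\phi\ge\int_{D_T}\big\langle\eta''\,(2\Psi\cdot G-|\Psi|^2)\big\rangle\phi .
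\]
The supremum of the right-hand side over $\Psi$ is $\int_{D_T}\langle\eta''|G|^2\rangle\phi$. This proves \eqref{eq:ent} for $\nu$.

Finally, the left-hand side of \eqref{eq:chain} converges after multiplying the integrand by a cutoff $\chi\in C_c(D_T)$. The error made by inserting $\chi$ is at most $C\|1-\chi\|_{L_2(D_T)}$, by \eqref{eq:L2} for large $n$ and by Remark \ref{rem:def} for the limit. Letting $\chi\to1$ proves \eqref{eq:chain}.
\end{proof}

\section{Existence and Uniqueness}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:visc} and \ref{prop:limit} provide a generalized solution. If $\nu$ is any generalized solution, Theorem \ref{thm:L1} (i) with $\tilde\nu=\nu$ gives
\[
\int_\R\int_\R(r-s)^+\,\nu_{t,x}(\mathrm{d}r)\,\nu_{t,x}(\mathrm{d}s)=0\qquad\text{for almost all }(t,x)\in D_T .
\]
Hence $\nu_{t,x}=\delta_{u(t,x)}$, and $u$ is an entropy solution. Applied to two entropy solutions, the same theorem gives (ii) and the uniqueness in (i).

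In the situation of (iii), Proposition \ref{prop:limit} shows that every subsequence of $(u_n)$ has a further subsequence generating $\delta_u$. Along it, $u_n$ and $u_n^2$ converge weakly to $u$ and $u^2$, so $u_n\to u$ in $L_2(D_T)$. This proves (iii). Assertion (iv) is Lemma \ref{lem:trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
For each $c\in\R$, choose a generalized solution $\nu^c$ of $\Pi(F,a,u_0,g+c)$, and let $u^c$ be its barycentre. Let $\nu$ be any generalized solution with datum $g+c$. By Theorem \ref{thm:L1} (ii), for every $w>0$,
\begin{equation}\label{eq:sandwich}
\supp\nu_{t,x}\subset[u^{c-w}(t,x),u^{c+w}(t,x)]\qquad\text{for almost all }(t,x)\in D_T .
\end{equation}
In particular $c\mapsto\int_{D_T}u^c$ is non-decreasing, and so has at most countably many discontinuities. At a continuity point $c$, the length of the interval in \eqref{eq:sandwich} tends to zero in $L_1(D_T)$ as $w\to0^+$. Then every generalized solution equals $\delta_{u^c}$, and $u^c$ is the unique entropy solution.

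Let $c_n\downarrow0$ be continuity points. The entropy solutions $u^{c_n}$ decrease to a limit, which solves $\Pi(F,a,u_0,g)$ by Proposition \ref{prop:limit} and dominates every entropy solution by \eqref{eq:sandwich}. Taking $c_n\uparrow0$ gives the minimal solution.
\end{proof}

For first order equations with Lipschitz flux, the solution depends continuously on the boundary datum in $L_1(S)$ \cite{Ott96}. The next result shows that this fails for \eqref{eq:main}, so the convergence $g_n\leadsto g$ in Theorem \ref{thm:main} (iii) cannot be replaced by bounded convergence in $L_1(S)$.

\begin{prop}
Let $D=(0,1)$, $T=1$, $F(r)=r$, $a=\mathbf 1_{(1,\infty)}$ and $u_0=0$. There are step functions $0\le g_n\le2$ with $g_n\to0$ in $L_1(S)$ whose entropy solutions satisfy $\liminf_n\|u_n\|_{L_1(D_T)}\ge1/2$.
\end{prop}

\begin{proof}
For $n\ge2$, put $\tau\coloneqq\log2/(n(n-1))$ and $t_j\coloneqq jn\tau$, $j\ge0$. Let $g_n(t,0)=2$ on the intervals $[t_j,t_j+\tau]$, and $g_n=0$ elsewhere on $S$. Then $\|g_n\|_{L_1(S)}=O(1/n)$. For $0<t<(t_j+\tau)\wedge1$, consider
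\[
v(t,x)\coloneqq\exp\big((n-1)(n(t-t_j)-x)\big)\,\mathbf 1_{x<n(t-t_j)} .
\]
Behind its front, $v$ takes values in $(1,2]$ and solves $v_t+v_x=v_{xx}$. Let $G\coloneqq\partial_x(v-1)^+$. For convex $\eta$, a direct computation gives
\[
(\partial_t+\partial_x)\eta(v)-\partial_x^2\pr{\eta'a}_0(v)+\eta''(v)G^2=(n-1)\big(\eta(1)-\eta(0)-\eta'(1)\big)\,\delta_0\big(x-n(t-t_j)\big)\le0 .
\]
If the trace of $v$ is taken as boundary datum, the integrands for any admissible triple vanish near $S$. Thus $v$ is an entropy solution with zero initial value and a boundary datum not exceeding $g_n$. By Theorem \ref{thm:main} (ii), $u_n\ge1$ on the part in $D_T$ of each triangle $\{0<x<n(t-t_j),\ t<t_j+\tau\}$.

If $\eta$ is convex with zero set $[1,\infty)$, then $\eta'a=0$, and \eqref{eq:ent} gives $(\partial_t+\partial_x)\eta(u_n)\le0$ in $D_T$. So the inequality $u_n\ge1$ propagates forward along the lines $t-x=c$. The $j$th triangle lies in $\{x<n\tau\}$ and meets the lines with $t_j-(n-1)\tau<c<t_j+\tau$. These intervals cover almost all $c>0$. Hence $u_n\ge1$ almost everywhere on $\{n\tau<x<t<1\}$, whose area tends to $1/2$.
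\end{proof}

\section{Some auxiliary estimates}\label{sec:aux}

In this section, Assumption \ref{ass:coef} holds, $\nu$ is a generalized solution of $\Pi(F,a,u_0,g)$, and $\langle\cdot\rangle$ is the average with respect to $\nu_{t,x}(\mathrm{d}r)$. Only Definition \ref{def:gen} and the properties \eqref{eq:ell} and \eqref{eq:curv} are used.

\begin{lem}\label{lem:init}
We have
\[
\lim_{\tau\to0^+}\frac1\tau\int_0^\tau\int_D\langle|r-u_0(x)|^2\rangle\dd x\dd t=0 .
\]
\end{lem}

\begin{proof}
Let $0\le\chi\in C_c^\infty(D)$. Using smooth approximations of $\phi=(1-t/\tau)^+\chi$ in \eqref{eq:ent}, we obtain for every convex $\eta\in C^2(\R)$
\[
\limsup_{\tau\to0^+}\frac1\tau\int_0^\tau\int_D\langle\eta\rangle\chi\le\int_D\eta(u_0)\chi .
\]
Since $\langle\eta\rangle$ is bounded, this extends to all $0\le\chi\in L_1(D)$. The choices $\eta(r)=\pm r$ show that $\tau^{-1}\int_0^\tau\langle r\rangle\dd t\to u_0$ weakly-$*$ in $L_\infty(D)$. Now take $\eta(r)=r^2$ and $\chi=1$, and expand $|r-u_0|^2$.
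\end{proof}

\begin{lem}\label{lem:trace}
Under Assumption \ref{ass:bdry}, for every chart $V$ and every compact set $E\subset(0,T)\times V$,
\[
\lim_{\eps\to0^+}\frac1\eps\int_{E\cap\{0<\ell<\eps\}}\big\langle|\nn\cdot\pr{a}_{\bar g}(r)\,\nn|\big\rangle=0 .
\]
\end{lem}

\begin{proof}
Let $\pi_\eps$ be the measure on $(0,T)\times V$ with density $\eps^{-1}\mathbf 1_{0<\ell<\eps}\langle|\nn\cdot\pr{a}_{\bar g}(r)\nn|\rangle$. The average is bounded. So the $\pi_\eps$ have bounded mass, and any weak limit $\pi$ along a sequence $\eps\to0^+$ is concentrated on $S$ and satisfies $\pi\le C\,\mathrm{d}t\dd x'$. It suffices to prove that $\pi=0$.

Let $P\in S\cap((0,T)\times V)$ be a continuity point of $g$, let $k\coloneqq g(P)$, and let $w>0$. Choose a convex $\eta\in C^2(\R)$ which vanishes on $(k-w/2,k+w/2)$ and satisfies $\eta'(r)=\operatorname{sgn}(r-k)$ for $|r-k|\ge w$. The matrix $B(r)\coloneqq\pr{\eta'a}_k(r)$ is non-negative for every $r$. Let $O\subset(0,T)\times V$ be a neighbourhood of $P$ on which $|\bar g-k|<w/4$. On $O$,
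\begin{equation}\label{eq:B}
|\nn\cdot\pr{a}_{\bar g}(r)\nn|\le\nn\cdot B(r)\nn+(1+L)^2\int_{k-w}^{k+w}|a|\dd\xi .
\end{equation}

Choose a smooth function $b\ge0$ on $\R$ such that $b'$ has compact support, $b$ is concave on $[-1,\infty)$, and $b''\le-1$ on $[-1,2]$. In particular $b'\ge0$ on $[-1,\infty)$. For $0\le\zeta\in C_c^\infty(O)$, put
\[
\phi\coloneqq\eps\,\zeta\,b(\ell_\eps/\eps).
\]
The triple $(\eta,k,\phi)$ is admissible, and $\partial_t\phi$ and $\nabla\phi$ are $O(\eps)$ in $L_1(D_T)$. On $D_T\cap\supp\zeta$ we have $\ell_\eps/\eps\ge-1/2$, so \eqref{eq:curv} gives
\[
\nabla^2\phi\le\frac1\eps\zeta\,b''(\ell_\eps/\eps)\,\nn_\eps\otimes\nn_\eps+C\Big((1+\lambda_\eps)\,b'(\ell_\eps/\eps)+\eps\Big)\mathbf 1_{\supp\zeta}\,I .
\]
Integrating first in $x_d$ shows that the last term is also $O(\eps)$ in $L_1(D_T)$. The left-hand side of \eqref{eq:ent} is non-negative and $B\ge0$. Therefore
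\[
\frac1\eps\int_{\{0<\ell<\eps\}}\zeta\,\nn_\eps\cdot\langle B\rangle\nn_\eps\le-\frac1\eps\int_{D_T}\zeta\,b''(\ell_\eps/\eps)\,\nn_\eps\cdot\langle B\rangle\nn_\eps\le C\eps .
\]
By \eqref{eq:ell}, the left-hand side still tends to zero when $\nn_\eps$ is replaced by $\nn$. Together with \eqref{eq:B}, this yields
\[
\pi\le(1+L)^2\Big(\int_{k-w}^{k+w}|a|\dd\xi\Big)\,\mathrm{d}t\dd x'\qquad\text{on }O .
\]
Given $\kappa>0$, we can choose $w$ so that the factor on the right is at most $\kappa$. As $P$ ranges over the continuity points of $g$, the corresponding open sets $O$ cover almost all of $S\cap((0,T)\times V)$. Hence $\pi\le\kappa\,\mathrm{d}t\dd x'$ for every $\kappa>0$, and $\pi=0$.
\end{proof}

\begin{thebibliography}{AWC06}

\bibitem[AI07]{AI07}
B.~Andreianov and N.~Igbida, \emph{Uniqueness for inhomogeneous Dirichlet problem for elliptic-parabolic equations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{137} (2007), 1119--1133.

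\bibitem[AWC06]{AWC06}
K.~Ammar, P.~Wittbold, and J.~Carrillo, \emph{Scalar conservation laws with general boundary condition and continuous flux function}, J. Differential Equations \textbf{228} (2006), 111--139.

\bibitem[BB26]{BB26}
C.~Bertucci and L.~Boulet, \emph{Nonhomogeneous Dirichlet problem for a stationary quasi-isotropic scalar conservation law arising from an economic model}, arXiv:2611.40961 (2026).

\bibitem[BK04]{BK04}
M.~Bendahmane and K.~H. Karlsen, \emph{Renormalized entropy solutions for quasi-linear anisotropic degenerate parabolic equations}, SIAM J. Math. Anal. \textbf{36} (2004), 405--422.

\bibitem[BLN79]{BLN79}
C.~Bardos, A.~Y. le~Roux, and J.-C. N\'ed\'elec, \emph{First order quasilinear equations with boundary conditions}, Comm. Partial Differential Equations \textbf{4} (1979), 1017--1034.

\bibitem[BVW14]{BVW14}
C.~Bauzet, G.~Vallet, and P.~Wittbold, \emph{The Dirichlet problem for a conservation law with a multiplicative stochastic perturbation}, J. Funct. Anal. \textbf{266} (2014), 2503--2545.

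\bibitem[Car99]{Car99}
J.~Carrillo, \emph{Entropy solutions for nonlinear degenerate problems}, Arch. Ration. Mech. Anal. \textbf{147} (1999), 269--361.

\bibitem[CP03]{CP03}
G.-Q. Chen and B.~Perthame, \emph{Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003), 645--668.

\bibitem[DiP85]{DiP85}
R.~J. DiPerna, \emph{Measure-valued solutions to conservation laws}, Arch. Rational Mech. Anal. \textbf{88} (1985), 223--270.

\bibitem[DLW22]{DLW22}
K.~Du, R.~Liu, and Y.~Wang, \emph{Entropy solutions to the Dirichlet problem for nonlinear diffusion equations with conservative noise}, arXiv:2211.14735 (2022).

\bibitem[FL17]{FL17}
H.~Frid and Y.~Li, \emph{A boundary value problem for a class of anisotropic degenerate parabolic-hyperbolic equations}, Arch. Ration. Mech. Anal. \textbf{226} (2017), 975--1008.

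\bibitem[KO12]{KO12}
K.~Kobayasi and H.~Ohwa, \emph{Uniqueness and existence for anisotropic degenerate parabolic equations with boundary conditions on a bounded rectangle}, J. Differential Equations \textbf{252} (2012), 137--167.

\bibitem[Kob06]{Kob06}
K.~Kobayasi, \emph{A kinetic approach to comparison properties for degenerate parabolic-hyperbolic equations with boundary conditions}, J. Differential Equations \textbf{230} (2006), 682--701.

\bibitem[LSU68]{LSU68}
O.~A. Lady\v{z}enskaja, V.~A. Solonnikov, and N.~N. Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Translations of Mathematical Monographs, vol.~23, American Mathematical Society, 1968.

\bibitem[LW12]{LW12}
Y.~Li and Q.~Wang, \emph{Homogeneous Dirichlet problems for quasilinear anisotropic degenerate parabolic-hyperbolic equations}, J. Differential Equations \textbf{252} (2012), 4719--4741.

\bibitem[MPT02]{MPT02}
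C.~Mascia, A.~Porretta, and A.~Terracina, \emph{Nonhomogeneous Dirichlet problems for degenerate parabolic-hyperbolic equations}, Arch. Ration. Mech. Anal. \textbf{163} (2002), 87--124.

\bibitem[MV03]{MV03}
A.~Michel and J.~Vovelle, \emph{Entropy formulation for parabolic degenerate equations with general Dirichlet boundary conditions and application to the convergence of FV methods}, SIAM J. Numer. Anal. \textbf{41} (2003), 2262--2293.

\bibitem[OR73]{OR73}
O.~A. Ole\u{\i}nik and E.~V. Radkevi\v{c}, \emph{Second order equations with nonnegative characteristic form}, Plenum Press, New York, 1973.

\bibitem[Ott96]{Ott96}
F.~Otto, \emph{Initial-boundary value problem for a scalar conservation law}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{322} (1996), 729--734.

\bibitem[Sze89]{Sze89}
A.~Szepessy, \emph{Measure-valued solutions of scalar conservation laws with boundary conditions}, Arch. Rational Mech. Anal. \textbf{107} (1989), 181--193.

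\end{thebibliography}
\end{document}
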